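\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spherical Distribution of $100k$ Points in $22k$ Dimensions\\ with Maximal Distance Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the maximal distance sum problem for $100k$ points on the unit sphere of
$\mathbb{R}^{22k}$, for every $k\ge1$. The only maximal distribution consists of $k$ copies of the
Higman--Sims configuration in mutually orthogonal subspaces. It is also the only optimum for all
powers of the distance between $0$ and $2$, for the logarithmic energy, and for the Riesz energies
with exponent at most $2$, including the Coulomb energy. The proof rests on an inequality for
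triples of points which does not depend on the dimension. It reduces all these problems to a few
explicit inequalities in one variable.
\end{abstract}

\section{Introduction}

How to spread a given number of points over a sphere is an old question, and exact answers to it are
rare. For points $X_n=(x_1,\ldots,x_n)$ on the unit sphere $S^{m-1}\subset\mathbb{R}^m$, put
\[
V(X_n,m,\lambda)=\sum_{i<j}|x_i-x_j|^\lambda\quad(\lambda\ne0),\qquad
V(X_n,m,0)=\sum_{i<j}\log\frac1{|x_i-x_j|}.
\]
One asks for the minimum $V_1(n,m,\lambda)$ when $\lambda\le0$, and for the maximum
$V_2(n,m,\lambda)$ when $\lambda>0$. The cases $\lambda=1,0,-1$ are the distance sum, the
logarithmic energy and the Coulomb energy.

L. Fejes T\'oth \cite{toth} found $V_2(n,m,1)$ for $m=2$ and for $n=m+1$. K. B. Stolarsky
\cite{stolarsky} and J. Beck \cite{beck} determined the order of its second term as $n\to\infty$.
V. A. Yudin \cite{yudin} introduced linear programming bounds for energy. With such bounds, H. Cohn
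and A. Kumar \cite{ck} proved that the sharp configurations and the $600$-cell are optimal for all
$\lambda<2$. Their list contains polygons, simplices, cross polytopes, one family with
$n\sim m^{4/3}$, and some sporadic examples. One of the latter is the Higman--Sims configuration of
$100$ points in $\mathbb{R}^{22}$.

Outside this list, progress has mostly come one case at a time. Five points on $S^2$ were treated by
P. D. Dragnev, D. A. Legg and D. W. Townsend \cite{dlt} for $\lambda=0$, by X. Hou and J. Shao
\cite{hs} for $\lambda=1$, and by R. E. Schwartz \cite{schwartz} for $\lambda=-1,-2$. Several more
small cases on $S^2$ have been settled recently; see \cite{klt,xwx} and the references there.
H. Cohn and J. Woo \cite{cw} adapted the three-point bounds of C. Bachoc and F. Vallentin \cite{bv}
to energy. H. Cohn, D. de Laat and N. Leijenhorst \cite{cll} found further sharp three-point bounds,
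in particular for codes coming from triangle-free strongly regular graphs. The closest precedent for
our result is due to P. D. Dragnev and O. R. Musin \cite{dm}, who showed that two orthogonal
simplices are optimal for $n=m+2$ and $\lambda=0$.

In all the infinite families just mentioned, $n/m$ either is at most $2$ or tends to infinity. Here
we solve an infinite family with a constant ratio larger than $2$. Let $H_k\subset S^{22k-1}$ be the
union of $k$ Higman--Sims configurations lying in mutually orthogonal subspaces.

\begin{theorem}\label{th:main}
Let $k\ge1$, $n=100k$, $m=22k$ and $-2\le\lambda<2$. Then $V_1(n,m,\lambda)$ for $\lambda\le0$, and
$V_2(n,m,\lambda)$ for $\lambda>0$, are attained by $H_k$. Up to orthogonal transformations and
relabelling, they are attained by no other distribution. In particular,
\[
V_2(100k,22k,1)=100k\bigl(\sqrt{330}+7\sqrt{55}\bigr)+5000\,k(k-1)\sqrt2 .
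\]
\end{theorem}

The case $k=1$ belongs to \cite{ck}. For $k\ge2$ the distribution $H_k$ has three inner products and
is not a $4$-design, so it is not a sharp configuration. For large $k$ it is not universally optimal
either. Indeed, $100k$ random points then have a larger minimal distance than $H_k$ with high
probability, and so have smaller energy for very negative $\lambda$. Some lower bound on $\lambda$
is therefore necessary.

The proof has three parts. First we state a bound which is linear in $n$ and $m$ and holds for all
$n$ and $m$, so that points of large energy can be deleted. Next we estimate one sum over triples of
points in two ways. Fixing a point and using positivity of the remaining double sum is the idea of
\cite{bv,cw}, but our functions vanish on orthogonal pairs and do not depend on $m$. Finally we
compare the resulting function of one variable with the potential, as in \cite{yudin,ck}. The
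numerical work is rational arithmetic with polynomials of degree at most five.

\section{Mathematical descriptions of the problem}

\subsection{Inner product coordinates}

Write $t_{ij}=x_i\cdot x_j$. Points may coincide. We attach to each point the numbers
\[
R_i=\sum_{j=1}^n t_{ij}^2,\qquad \tau_i=\sum_{j=1}^n t_{ij}^3,\qquad
\av{F}_i=\sum_{j\ne i}F(t_{ij}),
\]
where $F$ is any function on $[-1,1]$. Thus $R_i=1+\av{t^2}_i$ and $\tau_i=1+\av{t^3}_i$.
Throughout,
\[
s=\frac1{11},\qquad u=\frac4{11},\qquad \alpha=\frac{50}{11},\qquad \delta_i=R_i-\alpha .
\]
We omit the index $i$ when only one point is considered.

\subsection{Higman--Sims distribution}

The Higman--Sims graph \cite{higman} is strongly regular with parameters $(100,22,0,6)$, and it is
the only such graph \cite{gewirtz}. Its adjacency matrix $A$ has eigenvalues $22,2,-8$ with
multiplicities $1,77,22$. Let $J$ be the all-ones matrix. Then
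\begin{equation}\label{gram}
G=(10I+J-5A)/11
\end{equation}
has unit diagonal and is $\alpha$ times a projection of rank $22$. It is the Gram matrix of the
Higman--Sims configuration. So a point of $H_k$ has inner product $-u$ with $22$ points, $s$ with
$77$ points, and $0$ with all other points. Hence in $H_k$
\begin{equation}\label{design}
\sum_j t_{ij}=0,\qquad R_i=\alpha=\frac nm,\qquad \tau_i=0 .
\end{equation}
If $F(0)=0$, we write $\av{F}^*=22F(-u)+77F(s)$. In general, a star marks the value of a quantity at
a point of $H_k$.

\subsection{Inequality form}

For $0\le\omega\le11/10$ define
\[
L(t)=\frac{190}{121}+\frac{10}{11}\,t,\qquad
\Phi_\omega(t)=t^2\left(L(t)+\frac{(t+u)^2}{1-\omega(t-s)}\right),
\]
with $\Phi_{11/10}(1)=+\infty$. The number $\Phi^*=\av{\Phi_\omega}^*=4.7896\ldots$ does not depend
on $\omega$. We shall prove the following inequality.

\begin{theorem}\label{th:ineq}
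For each $\omega\in[0,11/10]$ there is $C_\omega\in(0,7.13)$ such that, for all $n,m$ and all
$X_n\subset S^{m-1}$,
\begin{equation}\label{ineq}
\Delta(X_n):=\sum_i\av{\Phi_\omega}_i-\Phi^*n-C_\omega(n-\alpha m)\ \ge\ 0 .
\end{equation}
If $n=\alpha m$, equality holds exactly when $X_n$ is congruent to some $H_k$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{th:main}]
Fix $n=100k$ and $m=22k$. By \eqref{design} and Proposition \ref{prop:basic} below, $H_k$ minimizes
$\sum_i\av{F}_i$ for $F=t,t^2,t^3$. For $0<\xi\le1$ put $\omega=\xi/(1-\xi s)\in(0,11/10]$. Then
$t^2/(1-\xi t)$ is a positive multiple of
\begin{equation}\label{pole}
\frac{(1+5\omega/11)^2\,t^2}{\omega^2(1-\omega(t-s))}
=t^2\left(\frac1{\omega^2}+\frac{9}{11\omega}+\frac t\omega+\frac{(t+u)^2}{1-\omega(t-s)}\right).
\end{equation}
For $\omega=11/10$ the right side is $\Phi_\omega$. For smaller $\omega$ it is $\Phi_\omega$ plus
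positive multiples of $t^2$ and $t^3$. So $H_k$ is the only minimizer for $F=t^2/(1-\xi t)$.

Let $\beta=\lambda/2$, $K_\beta(t)=(1-(1-t)^\beta)/\beta$ and $K_0(t)=-\log(1-t)$. Since
$|x_i-x_j|^2=2(1-t_{ij})$, our problem is to minimize $\sum_i\av{K_\beta}_i$. We have
$K_{-1}(t)=t+t^2/(1-t)$. For $|\beta|<1$, comparison of Taylor coefficients by the beta integral
gives
\[
K_\beta(t)=t+\frac{\sin\pi\beta}{\pi\beta}\int_0^1\frac{t^2}{1-\xi t}\,
\xi^{1-\beta}(1-\xi)^\beta\,d\xi ,
\]
where the factor before the integral is $1$ for $\beta=0$. The identity extends to $t=\pm1$ by
taking limits. The theorem follows.
\end{proof}

We prove Theorem \ref{th:ineq} in the following steps.
\begin{enumerate}
\item We restrict the energy of each point, which bounds $R_i$ and $\tau_i$
(\S\,\ref{sec:restricted}).
\item We construct numbers $Z_i$ with $\sum_iZ_i\ge0$ which vanish on $H_k$
(Proposition \ref{prop:triple}).
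\item We expand $Z_i$ around the Higman--Sims values and bound the remainder
(Proposition \ref{prop:point}).
\item We verify an inequality on three subintervals of $[-1,1]$ (Proposition \ref{prop:mix}).
\end{enumerate}

\section{Restricted conditions}\label{sec:restricted}

\subsection{Some results}

The following facts are standard.

\begin{proposition}\label{prop:basic}
Every $X_n\subset S^{m-1}$ satisfies
\[
\sum_{i,j}t_{ij}\ge0,\qquad \sum_i\tau_i\ge0,\qquad \sum_i\frac1{R_i}\le m,\qquad
\sum_iR_i\ge\frac{n^2}m .
\]
\end{proposition}

\begin{proof}
The first two sums are $|\sum_ix_i|^2$ and $|\sum_ix_i^{\otimes3}|^2$. Let $M=\sum_ix_ix_i^T$, acting
on the span of the points. Then $R_i=x_i^TMx_i$, and the Cauchy--Schwarz inequality gives
$1/R_i\le x_i^TM^{-1}x_i$. The right sides add up to the rank of $M$. The last inequality follows
from the third.
\end{proof}

\subsection{A restricted condition}

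Deleting the point $x_i$, with $m$ fixed, lowers $\Delta$ by
$2\av{\Phi_\omega}_i-\Phi^*-C_\omega$. Since $\Phi^*+C_\omega<11.92$, we may delete points one at a
time, without increasing $\Delta$, until the following holds.

\begin{condition}\label{cond}
$\av{\Phi_\omega}_i<5.96$ for every $i$.
\end{condition}

\begin{proposition}\label{prop:apriori}
Under Condition \ref{cond}, every point has $R<8.06$. If $R>6$, then $\tau<-0.73\,\delta$.
\end{proposition}

\begin{proof}
For $t\le s$, Eq.~\eqref{pole} gives
$\Phi_\omega(t)\ge\Phi_{11/10}(t)=\frac{2250}{1331}\,t^2/(1-t)\ge0.845\,t^2$. For $t\ge s$ the same
bound follows from $\Phi_\omega\ge t^2L$. So $R-1<5.96/0.845<7.06$.

From $\av{t^2L}<5.96$ we get $\tau+\frac{19}{11}\delta<1.44$. If $R>6$, then $\delta>16/11$, so that
$1.44<0.99\,\delta$. This gives the second claim.
\end{proof}

\section{An inequality for triples of points}

\subsection{Auxiliary functions}

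The construction depends on a parameter $h\in\{1/44,\,1/22\}$. Put
\[
v=u-h,\qquad r=\frac{s+h}{v},\qquad \sigma=\frac sv,\qquad \kappa=3r^2+2r-1,\qquad g=2r(1+r)^2 .
\]
Their values are
\[
\begin{array}{c|ccccc}
h&v&r&\sigma&\kappa&g\\ \hline
1/44&15/44&1/3&4/15&0&32/27\\
1/22&7/22&3/7&2/7&20/49&600/343
\end{array}
\]
and in both cases $\kappa^2<8g\sigma$. Define
\begin{gather*}
w(t)=\max(-t-h,0),\qquad f(t)=t^2+2ht+\kappa w(t)^2,\qquad \psi(t)=tf(t)+gw(t)^3,\\
D(t,t')=\psi(t)+\psi(t')-f(t)t'-f(t')t .
\end{gather*}
Note that $w(-u)=v$ and $w(0)=w(s)=w(1)=0$.

\begin{proposition}\label{prop:kernel}
Write $w=w(t)$ and $w'=w(t')$. Then $D(t,t)=2gw^3$, and for every real $z$
\begin{equation}\label{kernel}
z^2D(t,t')\ \ge\ g\,w^2w'^2\bigl(4\sigma z-\sigma^2(w+w')\bigr).
\end{equation}
For $t,t'\in\{-u,0,s\}$, equality requires $z=s$ if $t=t'=-u$, and requires $z=0$ if exactly one of
$t,t'$ is zero. These conditions are also sufficient.
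\end{proposition}

\begin{proof}
The first claim is immediate. Put $y=t+h$ and $y'=t'+h$. Expanding, we find
\[
D(t,t')=\begin{cases}
(y-y')^2(y+y'),& y,y'\ge0,\\
(y-rw')^2\bigl(y+(1+2r)w'\bigr),& y\ge0>y',\\
r^2(1+2r)(w-w')^2(w+w')+g\,ww'(w+w'),& y,y'<0 .
\end{cases}
\]
In the first two cases the right side of \eqref{kernel} is zero. In the third case we use
\[
ww'(w+w')z^2-4\sigma w^2w'^2z+\sigma^2w^2w'^2(w+w')\ge0 .
\]
This holds because the discriminant in $z$ is $-4\sigma^2(ww')^3(w-w')^2$. For $w=w'=v$ the double
root is $z=\sigma v=s$. Finally $D(0,0)=D(s,s)=D(s,-u)=0$, while $D(s,0)$ and $D(0,-u)$ are
positive.
\end{proof}

\subsection{Summation over triples}

At each point put $P_2=\av{w^2}$, $P_3=\av{w^3}$, $E=-\av{tw^2}=P_3+hP_2$, and
\begin{equation}\label{Z}
\begin{split}
Z={}&(1+2h)(\tau-\tau^2)+\kappa E\tau+\av{t^2f}+R\av{\psi}-\av{t^2\psi}\\
&-g\av{w^3(1-\sigma w)^2}-2g\sigma E^2+g\sigma^2P_2P_3 .
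\end{split}
\end{equation}
We have $P_2^*=22v^2$, $P_3^*=22v^3$ and $E^*=8v^2$.

\begin{proposition}\label{prop:triple}
Every distribution in every dimension satisfies $\sum_iZ_i\ge0$. If equality holds, then
\eqref{kernel} is an equality at $(z,t,t')=(t_{jl},t_{ij},t_{il})$ for all distinct $i,j,l$.
Moreover $Z^*=0$.
\end{proposition}

\begin{proof}
We estimate
\[
S=\sum_{i,j,l=1}^n t_{jl}^2\,f(t_{ij})\,t_{il}
\]
in two ways. Decompose
\[
\sum_jt_{ij}^2x_j=\tau_ix_i+T_i,\qquad \sum_jw(t_{ij})^2x_j=-E_ix_i+W_i ,
\]
with $T_i$ and $W_i$ orthogonal to $x_i$.

For the lower bound, split $f$ into its three terms. Summing first over $i$ and $l$, we see that
$t^2$ contributes $\sum_j(\tau_j^2+|T_j|^2)$, and that $\kappa w^2$ contributes
$\kappa\sum_j(W_j\cdot T_j-E_j\tau_j)$. The term $2ht$ contributes
\[
2h\sum_i\Bigl\|\sum_jt_{ij}\,x_jx_j^T\Bigr\|^2\ \ge\ 2h\sum_i\tau_i^2 .
\]
Here the norm is the Frobenius norm, and we have paired the $i$-th matrix with $x_ix_i^T$. Thus
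\begin{equation}\label{lower}
S\ge\sum_i\Bigl((1+2h)\tau^2-\kappa E\tau+|T|^2+\kappa W\cdot T\Bigr)_i .
\end{equation}

For the upper bound, fix $i$. The terms with $j=i$ give $(1+2h)\tau_i$, and those with $j\ne i$,
$l=i$ give $\av{t^2f}_i$. After symmetrizing in $j$ and $l$, the other terms give
\[
\sum_{j\ne i}(R_j-t_{ij}^2)\psi(t_{ij})-\frac12\sum_{j,l\ne i}t_{jl}^2D(t_{ij},t_{il}).
\]
We evaluate the terms $j=l$ of the last sum exactly and apply \eqref{kernel} to the rest. This gives
\[
\frac12\sum_{j,l\ne i}t_{jl}^2D(t_{ij},t_{il})\ge
\Bigl(gP_3+2g\sigma\bigl(E^2+|W|^2-\av{w^4}\bigr)-g\sigma^2\bigl(P_2P_3-\av{w^5}\bigr)\Bigr)_i .
\]
Now sum over $i$, use $\sum_i\sum_{j\ne i}R_j\psi(t_{ij})=\sum_jR_j\av{\psi}_j$, and compare with
\eqref{lower}. We obtain
\[
\sum_iZ_i\ \ge\ \sum_i\bigl(|T|^2+\kappa W\cdot T+2g\sigma|W|^2\bigr)_i\ \ge\ 0,
\]
since $\kappa^2<8g\sigma$. The statement on equality follows from the same chain.

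For $H_k$ every step is an equality. Indeed $\sum_ix_i^{\otimes3}=0$ by \eqref{design}, so the $T_i$
and the matrices above vanish. The graph has no triangles, so the equality conditions of
Proposition \ref{prop:kernel} hold. For the same reason
$E^2+|W|^2=v^4(22+22\cdot21\,s)=64v^4$, which means $W=0$. All $Z_i$ are equal, so $Z^*=0$.
\end{proof}

\section{Expansion around the Higman--Sims distribution}

\subsection{The linear part}

Put $e=E-E^*$ and
\begin{equation}\label{rho}
\rho(t)=t^2f+(\alpha-t^2)\psi-gw^2\Bigl(w(1-\sigma w)^2+8uv(w+h)-\tfrac2{11}(w+v)\Bigr).
\end{equation}
We expand each product in \eqref{Z} around the starred values. Since $Z^*=0$, $4\sigma E^*=8uv$ and
$\sigma^2P_2^*=2/11$, we get the exact identity
\begin{equation}\label{expand}
Z=\av{\rho}-\av{\rho}^*+\av{\psi}^*\delta+(1+2h+\kappa E^*)\tau
+\delta\bigl(\av{\psi}-\av{\psi}^*\bigr)-Q,
\end{equation}
where
\[
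Q=(1+2h)\tau^2-\kappa e\tau+2g\sigma e^2-g\sigma^2(P_2-P_2^*)(P_3-P_3^*).
\]

For $t\ge-h$ we have $\psi=t^2(t+2h)$ and $\rho=t^2(t+2h)(\alpha+t-t^2)$. So
\[
\chi(t)=\rho(t)/t^2,\qquad \eta(t)=\psi(t)/t^2-c_1-c_2t
\]
are continuous on $[-1,1]$. We choose $c_1,c_2$ so that $\eta(s)=\eta(-u)=0$. Then
\begin{equation}\label{psi}
\av{\psi}-\av{\psi}^*=c_1\delta+c_2\tau+\av{t^2\eta}.
\end{equation}
Let $\ell(t)=\ell_0+\ell_1t$ be the tangent line of $\chi$ at $-u$. Define $\nu$ and $\omega_h$ by
requiring that
\begin{equation}\label{tangent}
\nu\,(\chi(t)-\ell(t))\quad\text{and}\quad(t+u)^2\bigl(1+\omega_h(t-s)\bigr)
\end{equation}
have the same value and the same derivative at $t=s$. Finally put
\[
a=\tfrac{190}{121}-\nu\bigl(\ell_0+\av{\psi}^*\bigr),\qquad
b=\tfrac{10}{11}-\nu\bigl(\ell_1+1+2h+\kappa E^*\bigr).
\]

All these constants are rational. Where a rational number is displayed as a decimal, the error is
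less than one unit in the last place. For $p\ge h$, expansion of \eqref{rho} gives the following
coefficients of the polynomial $\rho(-p)$:
{\small
\[
\begin{array}{c|cccccc}
h&p^5&p^4&p^3&p^2&p&1\\ \hline
1/44&-0.269465&1.677030&-1.408526&0.034289&0.0028692&-0.0000137\\
1/22&-0.483906&2.550723&-1.822598&-0.045280&0.0236564&-0.0003989
\end{array}
\]}
The constants are
{\small
\[
\begin{array}{c|ccccccccc}
h&c_1&c_2&\av{\psi}^*&\ell_0&\ell_1&\nu&\omega_h&a&b\\ \hline
1/44&\frac{41}{352}&\frac7{32}&\frac{47}{242}&-0.14608&0.31689&0.27608&1.5098&1.5570&0.5330\\[2pt]
1/22&\frac{27}{176}&\frac5{16}&\frac{28}{121}&-0.21497&0.32180&0.20114&-0.0629&1.5669&0.5584
\end{array}
\]}
In both cases
\begin{equation}\label{consts}
1.55<a<1.568,\qquad b>0,\qquad \nu c_1<0.033,\qquad 0.06<\nu c_2<0.063 .
\end{equation}

\subsection{The remainder}

Let $\varepsilon=0.0205$ for $h=1/44$, and $\varepsilon=0$ for $h=1/22$. Define
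\[
U_h(t)=\nu\,(\chi(t)-\ell(t))+6\nu^2\eta(t)^2+\varepsilon\,(t+u)^2\,\mathbf 1_{\{t<-h\}} .
\]

\begin{proposition}\label{prop:point}
Under Condition \ref{cond}, every point satisfies
\begin{equation}\label{point}
\av{t^2(L+U_h)}\ \ge\ \Phi^*+a\alpha\Bigl(1-\frac\alpha R\Bigr)+b\tau+\nu Z ,
\end{equation}
and equality implies $R=\alpha$.
\end{proposition}

\begin{proof}
The function $t^2(L-\nu\ell)+\nu\rho$ agrees with $\Phi_\omega$ at $s$ and at $-u$, so its starred
sum is $\Phi^*$. We use \eqref{expand}, \eqref{psi} and $\delta=\alpha(1-\alpha/R)+\delta^2/R$. They
show that the left side of \eqref{point} minus the right side equals
\begin{equation}\label{diff}
\begin{split}
&\Bigl(\nu Q+\varepsilon\av{t^2(t+u)^2\mathbf 1_{\{t<-h\}}}\Bigr)
+\av{t^2(6\nu^2\eta^2-\nu\delta\eta)}\\
&\qquad+\frac{a\delta^2}R-\nu c_1\delta^2-\nu c_2\delta\tau .
\end{split}
\end{equation}

We claim that the first bracket is at least $0.18\,\tau^2$. Put $Y=P_3-vP_2=-\av{w^2(t+u)}$. Then
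$P_2-P_2^*=(e-Y)/u$ and $P_3-P_3^*=(ve+hY)/u$. For $h=1/44$, minimizing over $e$ gives
\[
Q=\tfrac{23}{22}\tau^2+\tfrac{128}{405}\Bigl(\tfrac{21}{16}e^2+\tfrac{77}{120}eY+\tfrac{11}{240}Y^2\Bigr)
\ge\tfrac{23}{22}\tau^2-0.0104\,Y^2 .
\]
Since $w\le|t|$, the Cauchy--Schwarz inequality and Proposition \ref{prop:apriori} give
\[
Y^2\le P_2\av{w^2(t+u)^2}\le7.06\,\av{t^2(t+u)^2\mathbf 1_{\{t<-h\}}}.
\]
The claim follows because $0.0104\cdot7.06\,\nu<\varepsilon$. For $h=1/22$, minimizing over $Y$ and
then over $e$ gives
\[
Q=\tfrac{12}{11}\tau^2-\tfrac{20}{49}e\tau
+\tfrac{1200}{2401}\Bigl(\tfrac{21}{16}e^2+\tfrac{33}{56}eY+\tfrac{11}{112}Y^2\Bigr)
\ge\Bigl(\tfrac{12}{11}-\tfrac7{36}\Bigr)\tau^2,
\]
and again $\nu Q\ge0.18\,\tau^2$.

Next, $6\nu^2\eta^2-\nu\delta\eta\ge-\delta^2/24$. So by \eqref{consts}, the quantity \eqref{diff} is
at least
\[
0.18\,\tau^2-\nu c_2\delta\tau+B(R)\delta^2,\qquad B(R)=\frac{1.55}R-0.033-\frac{R-1}{24}.
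\]
The function $B$ is decreasing. If $R\le6$, then $B(R)\ge0.017$. The form is then positive definite,
because $0.063^2<4\cdot0.18\cdot0.017$. If $R>6$, Proposition \ref{prop:apriori} gives $B(R)>-0.135$
and $\tau<-0.73\,\delta<0$. The form then exceeds
\[
(0.18\cdot0.73^2+0.06\cdot0.73-0.135)\,\delta^2>0 .\qedhere
\]
\end{proof}

\section{Verification over the interval $[-1,1]$}

\subsection{Interval subdivision}

\begin{proposition}\label{prop:verify}
For both values of $h$,
\begin{equation}\label{right}
U_h(t)\le(t+u)^2\bigl(1+\omega_h(t-s)\bigr)\qquad(-1/11\le t\le1),
\end{equation}
with equality only at $t=s$. With $\gamma_{1/44}=0.876$ and $\gamma_{1/22}=0.983$,
\begin{equation}\label{left}
U_h(t)\le\gamma_h\,\frac{(t+u)^2}{1-t}\qquad(-1\le t\le-1/11).
\end{equation}
\end{proposition}

\begin{proof}
In each pair of formulas below, the first refers to $h=1/44$ and the second to $h=1/22$.

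\emph{The interval $[-h,1]$.} Here $\chi=(t+2h)(\alpha+t-t^2)$ and $\eta=(1-c_2)(t-s)$. By
\eqref{tangent}, the right side of \eqref{right} minus the left side is a cubic with a double root
at $s$. It equals $(t-s)^2$ times
\[
1+\tfrac{10}{11}\omega_h-\nu\bigl(\tfrac8{11}-2h\bigr)-6\nu^2(1-c_2)^2+(\omega_h+\nu)(t-s).
\]
This factor is $1.905+1.786(t-s)$, respectively $0.700+0.138(t-s)$. Both are positive on the
interval.

On the other two intervals put $p=-t\in(h,1]$. Division of polynomials gives
\[
\frac{\chi-\ell}{(p-u)^2}=\begin{cases}
1.4811-0.2695\,p+0.02113/p-0.00010/p^2,\\
2.1988-0.4839\,p+0.16231/p-0.00302/p^2,
\end{cases}
\]
\[
\frac{\eta}{p-u}=\begin{cases}
0.40394-0.004945/p+0.000038/p^2,\\
0.65361-0.026256/p+0.000452/p^2 .
\end{cases}
\]
The last two expressions decrease as functions of $1/p\in[1,1/h]$. They lie in $(0,0.4)$ and
$(0,0.63)$ respectively. Therefore $U_h(t)\le(t+u)^2q_h(p)$, where
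\[
q_h(p)=\begin{cases}
0.503-0.074\,p+0.006/p,\\
0.539-0.097\,p+0.0327/p-0.0006/p^2 .
\end{cases}
\]

\emph{The interval $[-1/11,-h)$.} We need $q_h(p)<1-\omega_h(p+s)$. For $h=1/44$, the convex function
$0.503+0.006/p+1.51\,p$ is below $0.81$ at $p=1/44$ and at $p=1/11$, whereas $1-1.51\,s>0.86$. For
$h=1/22$ we have $\omega_h<0$ and $q_h(p)\le0.539+0.0327^2/0.0024<1$.

\emph{The interval $[-1,-1/11]$.} We need $(1+p)q_h(p)\le\gamma_h$, and we have
\[
(1+p)q_h(p)\le\begin{cases}
0.509+(0.429\,p-0.074\,p^2)+0.006/p,\\
0.5717+(0.442\,p-0.097\,p^2)+0.0327/p .
\end{cases}
\]
For $1/11\le p\le1/2$ we drop the terms in $p^2$. What remains is convex, and at both endpoints it
is below $0.74$, respectively $0.972$. For $1/2\le p\le1$ the brackets are increasing. This gives the
bounds $0.509+0.355+0.012=0.876$ and $0.5717+0.345+0.0654<0.983$.
\end{proof}

\subsection{Combination of the two bounds}

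Every $\omega\in[0,1.1]$ can be written as $\omega=\theta\omega_{1/44}+(1-\theta)\omega_{1/22}$ with
$0<\theta<1$.

\begin{proposition}\label{prop:mix}
For $-1\le t\le1$,
\[
t^2\bigl(L+\theta U_{1/44}+(1-\theta)U_{1/22}\bigr)(t)\le\Phi_\omega(t),
\]
with equality only for $t\in\{-u,0,s\}$.
\end{proposition}

\begin{proof}
For $t\ge-1/11$, use \eqref{right} and $1+\omega(t-s)\le1/(1-\omega(t-s))$.

For $t=-p\le-1/11$, put $\zeta=1.1-\omega\ge0$. Then $\theta\ge0.739-0.64\,\zeta$, so
\[
\theta\gamma_{1/44}+(1-\theta)\gamma_{1/22}\le0.904+0.07\,\zeta .
\]
On the other hand $(p+s)/(1+p)\ge1/6$, and hence
\[
\frac{1-t}{1-\omega(t-s)}=\Bigl(1.1-\zeta\,\frac{p+s}{1+p}\Bigr)^{-1}
\ge\frac1{1.1}+\frac{\zeta}{6\cdot1.21}>0.909+0.13\,\zeta .
\]
Now apply \eqref{left}.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:ineq}]
Let $C_\omega=\alpha(\theta a_{1/44}+(1-\theta)a_{1/22})$, where the subscripts give $h$. By
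\eqref{consts}, $0<C_\omega<7.13$.

Suppose first that Condition \ref{cond} holds. We sum \eqref{point} over all points and use
Propositions \ref{prop:basic} and \ref{prop:triple}. For both values of $h$ this gives
\[
\sum_i\av{t^2(L+U_h)}_i\ge\Phi^*n+a\alpha(n-\alpha m).
\]
Proposition \ref{prop:mix} now gives $\Delta(X_n)\ge0$. For a general $X_n$, the deletions of
\S\,\ref{sec:restricted} lead to a subset $X'$ which satisfies Condition \ref{cond}. So
$\Delta(X_n)\ge\Delta(X')\ge0$. If $X'$ is empty, then $\Delta(X')=C_\omega\alpha m>0$.

Now let $n=\alpha m$. Clearly $\Delta(H_k)=0$. Conversely, suppose $\Delta(X_n)=0$. Then all the
inequalities used for $X'$ are equalities. In particular $R_i=\alpha$ and $\sum_i1/R_i=m$ in $X'$.
Hence $X'$ has $\alpha m$ points, and $X'=X_n$. Also $\sum_i\tau_i=0$, so that
$\sum_ix_i^{\otimes3}=0$ and every $\tau_i$ vanishes.

By Proposition \ref{prop:mix}, all $t_{ij}$ with $i\ne j$ lie in $\{-u,0,s\}$. The equations
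$R_i=\alpha$ and $\tau_i=0$ then show that $-u$ occurs $22$ times and $s$ occurs $77$ times at each
point. By Propositions \ref{prop:kernel} and \ref{prop:triple}, $t_{ij}\ne0$ and $t_{il}=0$ imply
$t_{jl}=0$. So non-orthogonality is an equivalence relation, with classes of $100$ points.

Join two points of a class when their inner product is $-u$. This gives a $22$-regular graph, and by
the same propositions it has no triangles. The Gram matrix $G$ of the class has the form
\eqref{gram}, with $\operatorname{tr}G=100$ and $\operatorname{tr}G^2=100\alpha$. So its rank is at
least $22$, with equality only if $G^2=\alpha G$. The $n/100$ classes are mutually orthogonal in
dimension $22n/100$, so equality holds for each of them.

Therefore $A^2$ is a combination of $I$, $J$ and $A$, and the graph is strongly regular with
parameters $(100,22,0,6)$. By \cite{gewirtz} it is the Higman--Sims graph. Hence $X_n$ is congruent
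to $H_k$.
\end{proof}

This also finishes the proof of Theorem \ref{th:main}. The regular pentagon, and the $16$ points in
$\mathbb{R}^5$ coming from the Clebsch graph, are likewise two-distance $3$-designs with a
triangle-free graph. The estimates above do not cover them. We leave open whether their orthogonal
sums give $V_2(5k,2k,1)$ and $V_2(16k,5k,1)$.

\end{document}
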